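# Exact exponents and sharp asymptotics for the existence of unregularized M-estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

In a Gaussian single-index model, the probability that an unregularized convex M-estimator exists is known to tend to 0 or 1 according to the position of $n/p$ relative to a threshold $\delta_\infty$. We determine how fast. For every link function and every limiting ratio $n/p>1$ we find the exact exponential rate, together with a finite-sample bound that attains it. We compute the probability of non-existence up to a factor $1+o(1)$ for every $\delta>\delta_\infty$, and we obtain the Gaussian profile of the critical window with error $O(n^{-1/2})$. The same precision holds for $\delta<\delta_\infty$ in Poisson and probit models. It can fail in the logistic model, where we identify an extra factor $e^{-c\sqrt n}$. Finally, we remove both the Gaussian and the single-index assumptions from the exponent of non-existence. For independent sub-Gaussian covariates with bounded densities and an arbitrary response, it is the smallest exponent among the one-dimensional projections of the data.

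## 1. Introduction

Consider independent copies $(\mathbf x_i,y_i)_{i\in[n]}$ of a pair $(\mathbf x,Y)$ with $\mathbf x\sim N(0,I_p)$. The conditional law of $Y$ is a fixed function of $U=\mathbf x^\top\mathbf w$, where $\mathbf w$ is a unit vector. Given convex losses $\ell_y$, an unregularized M-estimator is a minimizer in

$$\inf_{\mathbf b\in\mathbb R^p}\sum_{i=1}^n\ell_{y_i}(\mathbf x_i^\top\mathbf b).\tag{1}$$

We write $Q_{n,p}$ for the probability that there is no minimizer, and we let $p/n\to\kappa=1/\delta\in(0,1)$.

For binary labels that are independent of the covariates, Wendel (1962) and Cover (1965) showed that $Q_{n,p}=\mathbb P(\mathrm{Bin}(n-1,\tfrac12)\le p-1)$. Candès and Sur (2020) proved a zero-one law in the logistic model, with a transition window of width $O(n^{-1/2})$. Tang and Ye (2020) treated further binary models. Koriyama and Bellec (2025, Theorem 2.6) extended the zero-one law to general single-index models and losses: $Q_{n,p}\to0$ if $\delta>\delta_\infty$, and $Q_{n,p}\to1$ if $\delta<\delta_\infty$.

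Less is known about the size of these probabilities. Kuchelmeister (2024) gave a formula and upper bounds for binary labels. Chardon, Lerasle and Mourtada (2024) found the exponent of $Q_{n,p}$ in the logistic model up to constant factors, uniformly in the signal strength, when $n$ exceeds a large multiple of the critical sample size. Lerasle and Roche (2026) proved an exponential bound of the same kind in the Poisson model. To our knowledge, the exact exponent was not known in these models when the signal is nonzero.

This paper has three aims:

- to find the exact exponent on both sides of the transition, for every single-index model;
- to find the probabilities themselves up to a factor $1+o(1)$, and to show where the natural formula fails;
- to find the exponent of non-existence for non-Gaussian covariates and responses with no index structure.

## 2. Main Result

**Assumption 2.1.** Each $\ell_y:\mathbb R\to\mathbb R$ is strictly convex and bounded below.

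Such a loss is coercive, strictly increasing or strictly decreasing. Following Koriyama and Bellec (2025), we call these events $\Omega_\vee,\Omega_\nearrow,\Omega_\searrow$. The logistic loss is increasing or decreasing according to the label. The Poisson loss $e^u-yu$ is increasing for $y=0$ and coercive otherwise. The binomial loss takes all three types.

For $p\le n$, almost surely, (1) has no minimizer if and only if some $\mathbf b\ne0$ satisfies, for every $i$,

$$\mathbf x_i^\top\mathbf b\ \begin{cases}\ge0&\text{under }\Omega_\searrow(y_i),\\=0&\text{under }\Omega_\vee(y_i),\\\le0&\text{under }\Omega_\nearrow(y_i).\end{cases}\tag{2}$$

Indeed, the objective strictly decreases along such a direction. If there is none, it diverges along every ray and is therefore coercive.

Let $J=\mathbf 1\{\Omega_\vee\}$ and $q=\mathbb EJ$. Put $Z=-U$ under $\Omega_\nearrow$ and $Z=U$ otherwise.

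**Assumption 2.2.** We have $q<1$, and the events $\{J=1\text{ or }Z>0\}$ and $\{J=1\text{ or }Z<0\}$ have positive probability.

This excludes only two trivial cases: $q=1$, where $Q_{n,p}=0$, and $q=0$ with $Z$ of constant sign, where $Q_{n,p}=1$.

Let $G\sim N(0,1)$ be independent of $(J,Z)$, with density $\phi$ and distribution function $\Phi$. Define

$$R_t=G+tZ,\qquad\mathcal A_t=\{J=1\text{ or }R_t<0\},\qquad X_t=ZR_t\mathbf 1_{\mathcal A_t}.$$

The threshold of Koriyama and Bellec is $\kappa_\infty=1/\delta_\infty=\min_t\mathbb E[R_t^2\mathbf 1_{\mathcal A_t}]$, attained at a unique $t_*$. We introduce

$$A(t)=\mathbb E[(1-J)\Phi(tZ)],\qquad B(t,s)=\mathbb E\Big[e^{(s^2-t^2)Z^2/2}\{J+(1-J)\Phi(-sZ)\}\Big],$$

and $\underline B(t)=\inf_sB(t,s)$. The rate function is

$$I(\kappa)=\inf_{t\in\mathbb R}I_t(\kappa),\qquad I_t(\kappa)=\kappa\log\frac{\kappa}{\underline B(t)}+(1-\kappa)\log\frac{1-\kappa}{A(t)}.\tag{3}$$

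The probability of the unlikely outcome is denoted by $P_{n,p}$. It equals $Q_{n,p}$ if $p/n\le\kappa_\infty$, and $1-Q_{n,p}$ otherwise. Theorems 2.3 and 2.4 are stated under Assumptions 2.1 and 2.2.

**Theorem 2.3 (Exact exponent).** *The function $I$ is finite and continuous on $[0,1]$ and vanishes at $\kappa_\infty$. It is strictly decreasing before $\kappa_\infty$ and strictly increasing after it. If $p/n\to\kappa\in(0,1)$, then*

$$\frac1n\log P_{n,p}\longrightarrow-I(\kappa).$$

*Moreover, for all $2\le p<n$ and $\kappa'=(p-1)/(n-1)$, the quantity $14\,n^{7/2}e^{-(n-1)I(\kappa')}$ bounds $Q_{n,p}$ if $\kappa'\le\kappa_\infty$, and bounds $1-Q_{n,p}$ if $\kappa'\ge\kappa_\infty$.*

This contains the zero-one law of Koriyama and Bellec, and it needs none of their differentiability or moment conditions on the loss.

To go beyond the exponent, let $\mathcal T$ be the set of $t$ for which $B(t,\cdot)$ attains its minimum at an interior point $s(t)$ of its domain of finiteness. Let $B_2$ be defined like $B$, with an extra factor $Z^2$ in the expectation. For $t\in\mathcal T$, put

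$$\zeta=\frac{B_2(t,s(t))}{\underline B(t)},\qquad\sigma^2=\frac{\partial_s^2B(t,s(t))}{\underline B(t)},\qquad\lambda=\frac{\kappa A(t)}{(1-\kappa)\underline B(t)}.$$

Let $\mathcal O$ be the set of $\kappa\in(0,1)$ for which all minimizers in (3) lie in $\mathcal T$. Let $\mathcal R\subset\mathcal O$ be the subset on which the minimizer is unique and has $\partial_t^2I_t(\kappa)>0$. For $\kappa\in\mathcal R$, evaluate at that minimizer

$$v(\kappa)=\kappa(1-\kappa)\Big\{\lambda^{-2}+(1-\lambda^{-2})\frac{\sigma^2}{\zeta}\Big\}+\kappa t^2\sigma^2,\qquad\rho(\kappa)=\frac{\sqrt{2I(\kappa)/v(\kappa)}}{|\sinh I'(\kappa)|},$$

with $\rho(\kappa_\infty)=1$.

**Theorem 2.4 (Sharp asymptotics).**

*(a) The sets $\mathcal O$ and $\mathcal R$ are open, $(0,\kappa_\infty]\subset\mathcal O$, $\kappa_\infty\in\mathcal R$, and $\mathcal O\setminus\mathcal R$ is at most countable.*

*(b) Uniformly for $p/n$ in compact subsets of $\mathcal R$,*

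$$P_{n,p}=\big(1+O(n^{-1/2})\big)\,\rho(p/n)\,\Phi\Big(-\sqrt{2nI(p/n)}\Big).$$

*(c) Let $p/n\to\kappa\in\mathcal O\setminus\{\kappa_\infty\}$, and let $\mathcal N$ be a small enough compact neighborhood of the set of minimizers in (3). Then*

$$P_{n,p}\sim\frac1{2\pi\sqrt{1-\kappa}}\int_{\mathcal N}\frac{\zeta(t)}{\sigma(t)}\,\frac{e^{-nI_t(p/n)}}{|\sinh\log\lambda(t,\kappa)|}\,dt.$$

*(d) With $v_\infty=\kappa_\infty(1-\kappa_\infty)+t_*^2\,\mathbb E[X_{t_*}^2]$,*

$$\max_{1\le p\le n}\Big|Q_{n,p}-\Phi\Big(\frac{p-n\kappa_\infty}{\sqrt{nv_\infty}}\Big)\Big|=O(n^{-1/2}).$$

Part (b) has the form of a uniform saddlepoint approximation (Lugannani and Rice, 1980). It covers the critical window, moderate deviations and large deviations at once. Gaussian profiles for deterministic cones are due to Goldstein, Nourdin and Peccati (2017); see also Kabluchko (2026). The cone here is random, and $v_\infty$ includes its fluctuations.

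In the Poisson and probit models, $\mathcal O=(0,1)$ (Section 4). One might expect $P_{n,p}$ always to equal $e^{-nI}$ up to a polynomial factor. This is false in the logistic model.

**Proposition 2.5.** *Take the logistic loss and $\mathbb P(Y=1\mid U)=1/(1+e^{-\gamma U})$ with $\gamma>0$. Put $\bar s(t)=\sqrt{1+t^2}$ and $a(t)=-\partial_s\log B(t,\bar s(t))$, a left derivative. Suppose that $\kappa\in(\kappa_\infty,1)$ and that $a(t)>0$ at every minimizer in (3). If $p=\kappa n+O(1)$, then*

$$\log(1-Q_{n,p})=-nI(\kappa)-(c+o(1))\sqrt n,\qquad c=\gamma\min_t\sqrt{\kappa\,a(t)/\bar s(t)}>0,$$

*where the minimum is over those minimizers. For every large $\gamma$, the hypothesis holds for all $\kappa$ close enough to 1.*

A term of order $\sqrt p$ also appears in the bound of Chardon, Lerasle and Mourtada (2024) on the probability of existence.

We now leave the Gaussian single-index model. The law of $(\mathbf x,Y)$ may depend on $n$.

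**Assumption 2.6.** For a fixed $K$, the coordinates $x_j$ are independent and centered, with unit variance, densities bounded by $K$, and $\mathbb Ee^{x_j^2/K}\le2$. The conditional law of $Y$ given $\mathbf x$ is arbitrary.

For a unit vector $\mathbf w$, form $(J,Z)$ from $U=\mathbf x^\top\mathbf w$, and compute $I$ and $\kappa_\infty$ from its law. Set $\mathsf e_{\mathbf w}(\kappa)=\exp\{-I(\min(\kappa,\kappa_\infty))\}$. In the two trivial cases above, set $\mathsf e_{\mathbf w}=0$ and $\mathsf e_{\mathbf w}=1$ respectively.

**Theorem 2.7 (General covariates and responses).** *Under Assumptions 2.1 and 2.6, if $p/n\to\kappa\in(0,1)$, then*

$$Q_{n,p}^{1/n}-\sup_{\|\mathbf w\|=1}\mathsf e_{\mathbf w}(\kappa)\longrightarrow0.$$

This covers multi-index models with any number of indices. It concerns the exponent of $Q_{n,p}$ only, and the analogous statement for $1-Q_{n,p}$ is false (Section 4). Outside $\mathcal O$, we determine the term following the exponent only in the setting of Proposition 2.5.

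## 3. Finite Sample Integral Formula

The proofs start from a formula valid for all $n$ and $p$. Call a real number $r$ *admissible* for observation $i$ if $J_i=1$ or $r<0$. For $m\ge2$, let $\mathbf Z=(Z_1,\dots,Z_m)$. Let $\theta_m$ be the conditional probability, given $(J_i,Z_i)_{i\le m}$, that a standard Gaussian vector in the hyperplane $\mathbf Z^\perp$ has all its coordinates admissible. Define

$$D_m(t)=\mathbb E\big[\|\mathbf Z\|\,\phi(t\|\mathbf Z\|)\,\theta_m\big],\qquad\nu_m=\binom nm\int_{\mathbb R}A(t)^{n-m}D_m(t)\,dt,\tag{4}$$

with $\nu_m=0$ for $m>n$. Note that $D_m$ is even and nonincreasing in $|t|$. Let

$$\mu_t(dx)=\mathbb P(X_t\in dx,\ \mathcal A_t),\qquad g_t(x)=\mathbb E\big[|Z|\,\phi(x/Z-tZ)\,\mathbf 1\{J=1\text{ or }x/Z<0\}\big].$$

Thus $g_t$ is the density of $\mathbb E[Z^2;\,X_t\in dx,\ \mathcal A_t]$.

**Lemma 3.1.** *For $1\le p\le n$ and $m\ge2$,*

$$1-Q_{n,p}=2\sum_{j\ge0}\nu_{p+1+2j}+(-1)^{n-p}q^n,\tag{5}$$

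$$D_m(t)=m\int g_t(-x)\,\mu_t^{*(m-1)}(dx).\tag{6}$$

*In particular, $Q_{n,m+1}-Q_{n,m-1}=2\nu_m$ for $2\le m<n$.*

The reduction to a random cone is due to Candès and Sur (2020) and Koriyama and Bellec (2025). For binary labels, Kuchelmeister (2024) computed the intrinsic volumes of that cone, building on Kabluchko and Zaporozhets (2020). What we need is the averaged form (4) and the convolution (6), which make sharp asymptotics possible.

To see where (3) comes from, complete the square to get

$$\int e^{(s-t)x}\mu_t(dx)=B(t,s).\tag{7}$$

By (6), $D_m(t)$ behaves like the density at zero of a sum of $m$ independent terms, so it is about $\underline B(t)^m$. Then $\nu_m$ is a mixture over $t$ of the binomial terms $\binom nm\underline B(t)^mA(t)^{n-m}$, and the best $t$ gives (3). Appendix B makes this rigorous.

If $t\in\mathcal T$, an exponential tilt centers the summands and a local limit theorem applies (Appendix C). In Proposition 2.5 no tilt centers them, and the sum reaches zero through a single observation with $|Z|$ of order $\sqrt n$ (Appendix D).

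For Theorem 2.7, a separating vector is split into a part from a family of size $e^{o(n)}$ and a part that behaves as if the covariates were Gaussian. We then replace the rows one at a time, controlling ratios of expectations so that exponentially small probabilities are preserved (Appendix E).

## 4. Explicit Examples

Write $\mathrm{kl}(a,b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$.

**No signal.** If $Y$ is independent of $\mathbf x$, then $A=(1-q)/2$ and $\underline B(t)=\frac{1+q}2(1+t^2)^{-1/2}$. Hence $I(\kappa)=\mathrm{kl}(\kappa,\frac{1+q}2)$ and $v(\kappa)=\kappa(1-\kappa)$. For $q=0$, this agrees with Cover's binomial formula.

**Poisson and probit models.** In the Poisson model, $\mathbb P(J=1\mid U)\ge1-e^{-1}$ on a half-line. So $B(t,s)$ is finite for $s^2<1+t^2$ and diverges at both endpoints. In the probit model $\mathbb P(Y=1\mid U)=\Phi(\gamma U)$ with $\gamma>0$, the variable $Z$ has density $2\phi(z)\Phi(\gamma z)$. Then $B(t,s)$ is finite for $-\sqrt{1+t^2}<s<\sqrt{1+\gamma^2+t^2}$. It again diverges at both endpoints, because $\Phi(-x)\sim\phi(x)/x$. In both models $\mathcal T=\mathbb R$, so Theorem 2.4 covers every $\kappa\in(0,1)$.

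**Theorem 2.7 has no analogue for existence.** Take Gaussian covariates and the logistic loss. Let $Y=\operatorname{sign}(x_1)$ if $|x_1|\le n$, and $Y=-\operatorname{sign}(x_1)$ otherwise. Then $1-Q_{n,p}\le2n\Phi(-n)$, so $(1-Q_{n,p})^{1/n}\to0$.

Now take any unit $\mathbf w$. By symmetry, assume $w_1\ge0$. For large $n$:

- if $|s|\le2$, then $B(0,s)\ge\mathbb E\Phi(-2|G|)$;
- if $s\le-2$, then $B(0,s)\ge\mathbb P(Z>0)/2\ge1/5$;
- if $s\ge2$, then $B(0,s)\ge\frac12\mathbb E[e^{2Z^2};Z<0]=\infty$, by the contribution of $\{|x_1|>n\}$.

Since $A(0)=1/2$, the rate $I$ is bounded uniformly in $\mathbf w$ and $n$. It therefore cannot describe $1-Q_{n,p}$.

## A. Derivation of the integral formula: Lemma 3.1

After a rotation, $\mathbf x=(U,\boldsymbol\xi)$ with $\boldsymbol\xi\sim N(0,I_{p-1})$ independent of $(U,Y)$. Appendices A and B do not need $U$ to be Gaussian. They hold whenever $U$ has a density and $\mathbb Ee^{cU^2}<\infty$ for some $c>0$. We use this generality in Appendix E.

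For a polyhedral cone $\mathcal C\subset\mathbb R^n$, let $v_k(\mathcal C)$ be the probability that the projection of a standard Gaussian vector onto $\mathcal C$ lies in the relative interior of a $k$-dimensional face. We use the conic Crofton and Gauss–Bonnet formulas (Schneider and Weil, 2008, Section 6.5; Amelunxen et al., 2014, Section 5) in the following form. If $\mathcal C$ is not a subspace and $L$ is a uniformly random subspace of dimension $p-1$, then

$$\mathbb P(\mathcal C\cap L=\{0\})=2\sum_{j\ge0}v_{p+2j}(\mathcal C^\circ).\tag{8}$$

**Proof of (5).** Change the sign of each row of type $\nearrow$, and condition on $(J_i,Z_i)_{i\le n}$. Let $\mathbf Z=(Z_i)_{i\le n}$, and let $L$ be the span of the other $p-1$ columns. Put

$$\mathcal K=\{\mathbf r\ge0:\ r_i=0\text{ if }J_i=1\},\qquad\mathcal C=\mathcal K+\mathbb R\mathbf Z.$$

Then $\mathcal C^\circ=\{\mathbf r\perp\mathbf Z:\ r_i\le0\text{ if }J_i=0\}$. There are three cases.

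1. If $\mathcal K\cap\mathbb R\mathbf Z\ne\{0\}$, all $J_i$ vanish and the $Z_i$ share a sign. There is no minimizer, and the right side of (8) is zero because $\mathcal C^\circ=\{0\}$.
2. If all $J_i=1$, a minimizer exists. Here $\mathcal C^\circ=\mathbf Z^\perp$, so the right side of (8) equals $1-(-1)^{n-p}$.
3. Otherwise, pick $i$ with $J_i=0$. Then $\mathbf e_i\in\mathcal C$, while $-\mathbf e_i\in\mathcal C$ would put us in case 1. So $\mathcal C$ is not a subspace. By (2), a minimizer exists exactly when $\mathcal C\cap L=\{0\}$.

It remains to show that $\mathbb Ev_{m-1}(\mathcal C^\circ)=\nu_m$ for $m\ge2$.

The projection of $\mathbf G\sim N(0,I_n)$ onto $\mathcal C^\circ$ is $\mathbf r$ if and only if $\mathbf r\perp\mathbf Z$ and $\mathbf r$ is the projection of $\mathbf G+t\mathbf Z$ onto $\mathcal K^\circ$ for some $t$. If $S=\{i:J_i=1\text{ or }r_i<0\}$ is nonempty, then $\mathbf r$ lies in the relative interior of a face of dimension $|S|-1$.

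Fix $S$ with $|S|=m$. The condition $\mathbf r\perp\mathbf Z$ forces $t=-\mathbf Z_S^\top\mathbf G_S/\|\mathbf Z_S\|^2$. This variable has density $\|\mathbf Z_S\|\phi(t\|\mathbf Z_S\|)$. It is independent of $\mathbf r_S$, which is standard Gaussian in $\mathbf Z_S^\perp$. The set $S$ occurs exactly when all coordinates of $\mathbf r_S$ are admissible and every $i\notin S$ has $J_i=0$ and $G_i+tZ_i\ge0$. Averaging over the data gives (4).

**Proof of (6).** With $d\mathcal H$ the surface measure on $\mathbf Z^\perp\subset\mathbb R^m$,

$$\|\mathbf Z\|\phi(t\|\mathbf Z\|)\theta_m=\sum_{j=1}^m\frac{Z_j^2}{\|\mathbf Z\|}\int_{\mathbf Z^\perp}\prod_{i=1}^m\phi(r_i-tZ_i)\mathbf 1\{r_i\text{ admissible}\}\,d\mathcal H.$$

In the $j$th term, substitute $r_j=-\sum_{i\ne j}Z_ir_i/Z_j$ and $d\mathcal H=(\|\mathbf Z\|/|Z_j|)\prod_{i\ne j}dr_i$. Its expectation is then the integral in (6). ∎

## B. Proof of the exact exponent: Theorem 2.3

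Put $M=A+\underline B$. By (7), $M(t)=\inf_u\mathbb Ee^{uX_t}$.

**Lemma B.1.**

*(i) The map $t\mapsto\mathbb EX_t$ is strictly increasing and vanishes at $t_*$. Moreover $1-A(t_*)=\kappa_\infty\in(0,1)$.*

*(ii) The function $\underline B$ is positive, even, locally Lipschitz and strictly decreasing in $|t|$. It tends to zero at infinity.*

*(iii) We have $M(t_*)=1$, and $M$ is strictly increasing before $t_*$ and strictly decreasing after it.*

*Proof.* (i) We have $2X_t=\partial_t(R_t^2\mathbf 1_{\mathcal A_t})$ and $\partial_tX_t=Z^2\mathbf 1_{\mathcal A_t}$. By Assumption 2.2, $\mathbb EX_t\to\pm\infty$ as $t\to\pm\infty$. Gaussian integration by parts gives $\mathbb E[R_t^2\mathbf 1_{\mathcal A_t}]=\mathbb P(\mathcal A_t)+t\,\mathbb EX_t$, and $\mathbb P(\mathcal A_t)=1-A(t)$.

(ii) The variable $X_t$ takes both signs, so the infimum defining $\underline B(t)$ is attained and positive. Write

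$$B(t,s)=\mathbb E\big[e^{-t^2Z^2/2}\Psi(s)\big],\qquad\Psi(s)=\int_{r\text{ admissible}}e^{sZr}\phi(r)\,dr.\tag{9}$$

This is a Laplace transform in $(\alpha,s)$ with $\alpha=t^2$. It is therefore jointly log-convex, and it is strictly decreasing in $\alpha$. At $s=0$ it is also finite for slightly negative $\alpha$. Hence $\log\underline B$ is a finite, convex, strictly decreasing function of $\alpha$ on a neighborhood of $[0,\infty)$. Finally, $\underline B(t)\le\mathbb Ee^{-t^2Z^2/2}\to0$.

(iii) Since $\mathbb EX_{t_*}=0$, we have $M(t_*)=1$. Let $t<t'<t_*$. Since $\mathbb EX_{t'}<0$, the infimum $M(t')<1$ is attained at some $u>0$. Then $M(t)\le\mathbb Ee^{uX_t}<\mathbb Ee^{uX_{t'}}=M(t')$. The other side is symmetric. ∎

**Properties of $I$.** The function

$$\kappa\mapsto\sup_t\{\kappa\log\underline B(t)+(1-\kappa)\log A(t)\}\tag{10}$$

is finite, convex and lower semicontinuous on $[0,1]$. So $I$ is continuous on $[0,1]$ and locally Lipschitz on $(0,1)$. For $\kappa>0$, Lemma B.1(ii) shows that the minimizers in (3) form a nonempty compact set, which is upper semicontinuous in $\kappa$.

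With $k=\underline B/M$,

$$I_t(\kappa)=-\log M(t)+\mathrm{kl}(\kappa,k(t)),\qquad k(t_*)=\kappa_\infty.$$

Thus $I(\kappa_\infty)=0$, with $t_*$ as the only minimizer.

Let $0<\kappa<\kappa'<\kappa_\infty$, and let $t$ be a minimizer at $\kappa$. If $k(t)\ge\kappa'$, then $I(\kappa')\le I_t(\kappa')<I_t(\kappa)$. Otherwise $k(t')=\kappa'$ for some $t'$ strictly between $t$ and $t_*$, and

$$I(\kappa')\le-\log M(t')<-\log M(t)\le I(\kappa).$$

The same argument applies above $\kappa_\infty$. This proves the first two assertions of the theorem.

**Lemma B.2 (Upper bound).** *For $t_0\ge0$ and $2\le m\le n$,*

$$\int_{t_0}^\infty D_m(t)\,dt\le\tfrac32m^{3/2}\underline B(t_0)^{m-1},\qquad\nu_m\le6n^{5/2}\exp\Big\{-(n-1)I\Big(\frac{m-1}{n-1}\Big)\Big\}.\tag{11}$$

*Proof.* We first note that

$$\sup_{r\text{ admissible}}e^{sZr-r^2/2}\le1+2\Psi(s).\tag{12}$$

If $J=1$ or $sZ\le0$, the supremum is $e^{s^2Z^2/2}\le2\Psi(s)$. Otherwise it is at most 1.

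Parametrize $\mathbf Z^\perp$ by dropping a coordinate $j$ with largest $|Z_j|$. The Jacobian is at most $\sqrt m$. On this hyperplane $\prod_ie^{sZ_ir_i}=1$, so (12) gives

$$\theta_m\le\sqrt m\sum_j(1+2\Psi_j(s))\prod_{i\ne j}\Psi_i(s).$$

The integral in (11) equals $\mathbb E[\theta_m\Phi(-t_0\|\mathbf Z\|)]\le\frac12\mathbb E[\theta_me^{-t_0^2\|\mathbf Z\|^2/2}]$. By (9), this is at most $\frac12m^{3/2}(1+2B)B^{m-1}$ with $B=B(t_0,s)$. Minimize over $s$ and use $\underline B\le1$ to obtain the first bound.

For the second, note that $A<1-q=2A(0)$. For $0\le j\le n$, let $t_j=\inf\{t\ge0:A(t)\ge2^{j/n}A(0)\}$. Then $t_0=0$ and $t_n=\infty$. On $[t_j,t_{j+1})$ we have $A(t)^{n-m}\le2A(t_j)^{n-m}$. Apply the first bound on each such interval, and treat the negative half-line in the same way. This gives

$$\nu_m\le6n\,m^{3/2}\,\frac nm\binom{n-1}{m-1}\sup_t\underline B(t)^{m-1}A(t)^{n-m}.$$

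The entropy bound on the binomial coefficient finishes the proof. ∎

**Lemma B.3 (Lower bound).** *If $m/n\to\kappa\in(0,1)$, then $\liminf n^{-1}\log\nu_m\ge-I(\kappa)$.*

*Proof.* Fix $t$. By Assumption 2.2, $g_t(x)\ge ce^{-Cx^2}$ for all $x\ne0$. For large $L$, let $b_L=\min_u\int_{-L}^Le^{ux}\mu_t(dx)$, attained at $u_L$.

We have $b_L\uparrow\underline B(t)$. Indeed, the sets of $u$ at which this integral is at most $\lim b_L$ are nested, nonempty and compact, and monotone convergence applies at a common point.

The probability measure $b_L^{-1}e^{u_Lx}\mathbf 1\{|x|\le L\}\mu_t(dx)$ is centered. Restrict (6) to $|x|\le\varepsilon\sqrt m$ and use the central limit theorem. For large $m$,

$$D_m(t)\ge c_{\varepsilon,L}\,b_L^{m-1}\exp(-C\varepsilon^2m-|u_L|\varepsilon\sqrt m).$$

Hence $\liminf D_m(t)^{1/m}\ge\underline B(t)$. By the monotonicity of $D_m$,

$$\nu_m\ge2\varepsilon\binom nmD_m(|t|+\varepsilon)\min_{|t'-t|\le\varepsilon}A(t')^{n-m}.\tag{13}$$

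Let $n\to\infty$, then $\varepsilon\to0$, and optimize over $t$. ∎

**End of the proof.** Suppose that (2) has a nonzero solution when $p=2$. Then it has a unit solution orthogonal to some $\mathbf x_i$. Given $\mathbf x_i$, there are two candidates. For each candidate, every other observation satisfies its constraint with probability at most $\sup A=e^{-I(0)}$. Hence $Q_{n,1}\le Q_{n,2}\le2ne^{-(n-1)I(0)}$.

By Lemma 3.1 and $q^n\le\nu_n$,

$$Q_{n,p}\le Q_{n,2}+2\sum_{m=2}^{p-1}\nu_m,\qquad1-Q_{n,p}\le2\sum_{m>p}\nu_m\qquad(2\le p<n).$$

With (11) and the monotonicity of $I$, this gives the finite-sample bound. Conversely, $Q_{n,p}\ge2\nu_{p-1}$ and $1-Q_{n,p}\ge2\nu_{p+1}$ for $3\le p\le n-2$. Lemma B.3 then gives the limit. ∎

We record one more consequence of (11).

**Lemma B.4 (Localization).** *Let $\mathcal N$ be a neighborhood of the set of minimizers at $\kappa\in(0,1)$. There are $\varepsilon,c>0$ such that, for large $n$ and $|m/n-\kappa|\le\varepsilon$, the set $\mathcal N^c$ contributes at most $e^{-nI(m/n)-cn}$ to $\nu_m$.*

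*Proof.* We may shrink $\mathcal N$ to a finite union of open intervals. Outside it, $I_t(\kappa)\ge I(\kappa)+3c$ for some $c>0$. The range $|t|\ge t_0$ is negligible for large $t_0$, by $A\le1$ and (11). Cut the rest into finitely many intervals, none with 0 in its interior, on which $\log A$ varies by less than $c$. On each, apply the first bound in (11) at the endpoint nearest to zero. The claim follows by continuity in $\kappa$. ∎

## C. Proof of the sharp asymptotics: Theorem 2.4

### C.1. The minimizers

The value $B(t,s)$ is finite exactly when $\mathbb E[e^{(s^2-t^2)Z^2/2};\,J=1\text{ or }sZ<0]$ is finite. So the interior of its domain is $-\sqrt{t^2+c_-}<s<\sqrt{t^2+c_+}$ for some $c_\pm\in(0,\infty]$. By (9), $B$ is analytic there, and so is $A(t)=1-B(t,t)$.

Since $\partial_s^2B>0$, the set $\mathcal T$ is open, and $s(t)$ and $\underline B(t)$ are analytic on it. The sets $\mathcal O$ and $\mathcal R$ are open by upper semicontinuity of the minimizers and the implicit function theorem. The function $I$ is analytic on $\mathcal R$.

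Direct differentiation gives

$$\partial_tB=-tB_2,\qquad\partial_sB=sB_2-A'(t).\tag{14}$$

For $t\in\mathcal T$, it follows that

$$\partial_tI_t=\kappa\zeta\,(t-s/\lambda),\qquad\partial_\kappa I_t=\log\lambda.$$

At a critical point, $s=\lambda t$. There (14) gives $\partial_t\log\lambda=t\zeta/(1-\kappa)$ and $s'(t)=(1-\zeta/\sigma^2)/\lambda$. Therefore

$$\partial_t^2I_t=\kappa\zeta\Big\{1-\frac{1-\zeta/\sigma^2}{\lambda^2}+\frac{t^2\zeta}{1-\kappa}\Big\}=\frac{\zeta^2\,v}{(1-\kappa)\sigma^2}.\tag{15}$$

**The threshold.** At $\kappa_\infty$ we have $t=s=t_*$, $\lambda=1$ and $\kappa_\infty\sigma^2=\mathbb EX_{t_*}^2$. So $v(\kappa_\infty)=v_\infty>0$ and $\kappa_\infty\in\mathcal R$. Moreover,

$$I''(\kappa_\infty)=\frac1{\kappa_\infty(1-\kappa_\infty)}-\frac{(\partial_t\log\lambda)^2}{\partial_t^2I_t}=\frac1{v_\infty}.\tag{16}$$

**Every $\kappa<\kappa_\infty$ lies in $\mathcal O$.** By the symmetry $Z\mapsto-Z$, assume $t_*\ge0$. For $t\in[0,t_*)$ we have $\mathbb EX_t=\partial_sB(t,t)<0$, so $A'(t)>0$ by (14). Thus $1-A(t)>\kappa_\infty$ on this interval. Since $\underline B\le1-A$,

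$$I_t(\kappa)\ge\mathrm{kl}(\kappa,1-A(t))>\mathrm{kl}(\kappa,\kappa_\infty)=I_{t_*}(\kappa).$$

A minimizer $t$ therefore lies outside $[0,t_*)$. It follows that $t\,\partial_sB(t,t)\ge0$, and that $t=0$ only if $t_*=0$, in which case $t\in\mathcal T$.

Also $tA'(t)\ge0$, since otherwise moving $t$ toward zero would increase both $A$ and $\underline B$. By (14), this says $t\,\partial_sB(t,0)\le0$. For $t\ne0$, the derivative $\partial_sB(t,\cdot)$ thus vanishes between $0$ and $t$. Hence $t\in\mathcal T$.

**The exceptional set is countable.** The convex function (10) is differentiable outside a countable set. Where it is differentiable, all minimizers share the same $A$ and $\underline B$, and hence the same $|t|$. If $\pm t\ne0$ were both minimizers, then $A(t)+A(-t)=2A(0)$ would give $A(t)=A(0)$, and zero would be strictly better. So the minimizer is unique.

A critical point at $t=0$ has $s=0$ and $\sigma^2=\zeta$, so it is nondegenerate by (15). A critical point $t\ne0$ satisfies $\kappa/(1-\kappa)=s(t)\underline B(t)/(tA(t))$. It is degenerate only if the analytic function on the right has zero derivative at $t$. That function has at most countably many critical values. This proves (a).

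**The sign of $\log\lambda$.** Let $t$ be a minimizer at $\kappa\in\mathcal O\setminus\{\kappa_\infty\}$. We have $I\le I_t$ with equality at $\kappa$. The monotonicity of $I$ then gives $(\kappa-\kappa_\infty)\log\lambda\ge0$. If $\lambda=1$, then $s=t$, which forces $t=t_*$ and $\kappa=\kappa_\infty$. Hence

$$(\kappa-\kappa_\infty)\log\lambda>0.\tag{17}$$

### C.2. A local limit theorem

Let $t$ range over a compact subset of $\mathcal T$, and let $s=s(t)$. Put

$$\tilde\mu=e^{(s-t)x}\mu_t/\underline B(t),\qquad\tilde g=e^{(s-t)x}g_t/\underline B(t).$$

Then (6) becomes

$$D_m(t)=m\,\underline B(t)^m\int\tilde g(-x)\,\tilde\mu^{*(m-1)}(dx).\tag{18}$$

The probability measure $\tilde\mu$ is centered with variance $\sigma^2$, and $\int\tilde g=\zeta$. Both have uniformly bounded moments.

Let $\chi$ be the characteristic function of $\tilde\mu$. The function $r\mapsto e^{sZr}\phi(r)\mathbf 1\{r\text{ admissible}\}$ is unimodal. By (12) and integration by parts, its Fourier transform at $\omega Z$ is at most $(1+2\Psi(s))\min(1,|\omega Z|^{-1})$ in modulus. Since $Z$ has a bounded density, it follows that $|\chi(\omega)|\le C|\omega|^{-1/2}$. By joint continuity, $|\chi|$ is also uniformly below 1 outside any neighborhood of zero.

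The Fourier proof of the local limit theorem (Petrov, 1975, Chapter VII) therefore applies uniformly. The density $f_m$ of $\tilde\mu^{*m}$ satisfies

$$\sup_x\big|\sigma\sqrt m\,f_m(x)-\phi(x/(\sigma\sqrt m))\big|=O(m^{-1/2}).$$

By (18), $D_m(t)=(1+O(m^{-1/2}))\,\underline B(t)^m\,\zeta\sqrt m/(\sigma\sqrt{2\pi})$.

Let $\mathcal N\subset\mathcal T$ be a compact neighborhood of the minimizers at a point of $\mathcal O$. Stirling's formula and Lemma B.4 give, for $m/n$ near that point,

$$\nu_m=\frac{1+O(n^{-1/2})}{2\pi\sqrt{1-m/n}}\int_{\mathcal N}\frac\zeta\sigma\,e^{-nI_t(m/n)}\,dt.\tag{19}$$

On compact subsets of $\mathcal R$, Laplace's method and (15) turn this into

$$\nu_m=\big(1+O(n^{-1/2})\big)\frac{e^{-nI(m/n)}}{\sqrt{2\pi n\,v(m/n)}}.\tag{20}$$

### C.3. Summation

**Proof of (c).** By (17), we may take $\mathcal N$ so small that $(\kappa-\kappa_\infty)\log\lambda$ is bounded below by a positive constant on it. Sum $2\nu_m$ over $m=p\mp j$ with $j$ odd, moving away from the threshold. By Theorem 2.3, the remainder beyond $j=\varepsilon n$ is exponentially smaller than $P_{n,p}$.

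By convexity of $I_t$, the ratio $e^{-nI_t(m/n)}/e^{-nI_t(p/n)}$ is at most $e^{-j|\log\lambda(t,p/n)|}$. For fixed $j$ it is asymptotic to this bound, uniformly on $\mathcal N$. Now use (19) and the identity $2\sum_{j\text{ odd}}e^{-jx}=1/\sinh x$.

**Proof of (b).** Let $r(\kappa)=\operatorname{sign}(\kappa-\kappa_\infty)\sqrt{2I(\kappa)}$. By (16) and (17), $r$ and $\rho$ are analytic on $\mathcal R$, with $r'>0$, $\rho>0$ and $\rho(\kappa_\infty)=1$.

Consider $p/n\le\kappa_\infty$, and set $\Gamma_m=\rho(m/n)\Phi(\sqrt n\,r(m/n))$. For $m<p$, with all functions outside the integral evaluated at $m/n$,

$$\begin{aligned}\Gamma_{m+1}-\Gamma_{m-1}&=\rho\sqrt{\frac n{2\pi}}\int_{(m-1)/n}^{(m+1)/n}r'(u)e^{-nI(u)}\,du+O(n^{-1}e^{-nI})\\&=\frac{2\rho\,r'}{\sqrt{2\pi n}}\,\frac{\sinh I'}{I'}\,e^{-nI}+O(n^{-1}e^{-nI}).\end{aligned}$$

Since $I'=rr'$, we have $\rho\,r'\sinh(I')/I'=v^{-1/2}$. By (20) and Lemma 3.1,

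$$\Gamma_{m+1}-\Gamma_{m-1}=(1+O(n^{-1/2}))(Q_{n,m+1}-Q_{n,m-1}).$$

Telescope from $p$ down to about $p-\varepsilon n$, staying in $\mathcal R$. At that endpoint, both $\Gamma$ and $Q$ are exponentially smaller than $\Gamma_p$, by Theorem 2.3. This proves (b) for $p/n\le\kappa_\infty$. Above the threshold, use $\rho\,\Phi(-\sqrt n\,r)$ and telescope upward.

**Proof of (d).** Near $\kappa_\infty$, we have $\rho=1+O(|\kappa-\kappa_\infty|)$ and $r=(\kappa-\kappa_\infty)/\sqrt{v_\infty}+O((\kappa-\kappa_\infty)^2)$. With $x=(p-n\kappa_\infty)/\sqrt n$, part (b) bounds the error by $Cn^{-1/2}(1+x^2)e^{-cx^2}$. Away from $\kappa_\infty$ the error is exponentially small, by Theorem 2.3 and monotonicity in $p$. ∎

## D. The logistic model: Proposition 2.5

Here $J=0$, and $Z$ has density $2\phi(z)/(1+e^{-\gamma z})$. For $s>0$, $B(t,s)$ is finite exactly when $s\le\bar s(t)$. The function $a$ is continuous, and $\underline B(t)=B(t,\bar s)$ whenever $a(t)>0$.

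Let $t$ range over a compact subset of $\{a>0\}$. Formula (18) holds with $s=\bar s$. Now $\tilde\mu$ has mean $-a$. It is the law of $X=ZR$ when $(Z,R)$ has density proportional to

$$\phi(r-\bar sz)\,\mathbf 1\{r<0\}/(1+e^{-\gamma z}).$$

We write $\tilde{\mathbb E}$ and $\tilde{\mathbb P}$ for this law.

On $\{Z>0\}$, the pair has Gaussian tails. On $\{Z<0\}$, we have $\sqrt X\le\sqrt{\bar s}\,|Z|+|R-\bar sZ|$. Hence $\tilde{\mathbb E}[(1+X^2)e^{c\sqrt{X_+}}]<\infty$ for every $0<c<\gamma/\sqrt{\bar s}$.

The function $\tilde g$ is bounded. For $x>0$, it is proportional to

$$\int_0^\infty\frac{z\,\phi(\bar sz-x/z)}{1+e^{\gamma z}}\,dz.$$

With $z_0=\sqrt{x/\bar s}$, we have $|\bar sz-x/z|\ge|z-z_0|$ for all $z>0$, and $|\bar sz-x/z|\le2\bar s$ on $[z_0,z_0+1]$. Therefore $\tilde g(x)\asymp z_0e^{-\gamma z_0}$ for $x\ge1$.

Let $\Sigma$ have law $\tilde\mu^{*(m-1)}$. We claim that, uniformly in $t$,

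$$\tilde{\mathbb E}\,\tilde g(-\Sigma)=\exp\{-(\gamma+o(1))\sqrt{ma/\bar s}\}.\tag{21}$$

The lower bound follows from $\Sigma/m\to-a$ in probability.

For the upper bound we use a truncation argument in the style of Nagaev (1969). Fix $c$ as above, and put $L=a(m-1)$ and $u=c/\sqrt L$. Then $\tilde g(x)\le Ce^{-c\sqrt{x_+}}\le C(e^{-c\sqrt L}+e^{-ux})$. It follows that

$$\tilde{\mathbb E}\,\tilde g(-\Sigma)\le C\Big(e^{-c\sqrt L}+m\tilde{\mathbb P}(X>L)+\tilde{\mathbb E}[e^{uX};X\le L]^{m-1}\Big).$$

On $\{X\le L\}$ we have $uX\le c\sqrt{X_+}$, so $\tilde{\mathbb E}[e^{uX};X\le L]\le1-ua+Cu^2$. The right side above is thus $O(me^{-c\sqrt L})$. This proves (21).

For the lower bound in the proposition, use $1-Q_{n,p}\ge2\nu_{p+1}$. Apply (13) with $\varepsilon=1/n$ at the minimizer that defines $c$, and then (18) and (21).

For the upper bound, sum $2\nu_m$ over $m>p$. The terms with $m>(\kappa+\varepsilon)n$ are exponentially negligible, by (11) and the strict monotonicity of $I$. In the other terms, Lemma B.4 restricts $t$ to a small neighborhood of the minimizers. There (21) applies, and $I_t(m/n)\ge I(\kappa)-O(1/n)$. Shrinking the neighborhood gives the stated constant.

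Finally, as $\gamma\to\infty$, (14) gives

$$\partial_sB(0,1)\to\sqrt{\frac2\pi}\int_0^\infty z^2\Phi(-z)\,dz-\frac1\pi=-\frac1{3\pi}.$$

So $a(0)>0$ for large $\gamma$. As $\kappa\to1$, the minimizers tend to zero, the unique maximizer of $\underline B$. ∎

## E. General covariates and responses: Theorem 2.7

Let $\tau\in\{\vee,\nearrow,\searrow\}$ be the type of an observation. Let $d_\tau(u)$ be the distance from $u$ to the set allowed in (2), truncated at 1. Put $H(\mathbf b)=\sum_id_{\tau_i}(\mathbf x_i^\top\mathbf b)$, and let $\mathbf X$ be the design matrix.

We use two standard facts. A linear combination, with unit coefficient vector, of independent variables with densities at most $K$ has density at most $\sqrt2K$ (Rudelson and Vershynin, 2015, Theorem 1.2). Also, for each $C$ there is $C_0$ such that $\|\mathbf X\|\le C_0\sqrt n$ with probability at least $1-e^{-Cn}$ (Vershynin, 2018, Theorem 4.4.5).

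Choose $K'$ so that $N(0,1)$ and all unit projections $\mathbf x^\top\mathbf w$ satisfy the conditions of Assumption 2.6 with constant $K'$. Let $\mathfrak L$ be the weakly compact set of laws of $(\tau,U)$ in which $U$ satisfies those conditions. Call a design *regular* if, after an orthogonal transformation, it satisfies Assumption 2.6 with constant $K'$.

For $\mathcal L\in\mathfrak L$, let $Q^{\mathcal L}_{n,p}$ refer to the model of Appendix A. By Appendix B, $(Q_{n,p}^{\mathcal L})^{1/n}$ has a limit $\mathsf e(\mathcal L,\kappa)$, which is continuous in $\kappa$. If $\mathcal L_{\mathbf w}$ is the law of $(\tau,\mathbf x^\top\mathbf w)$, then $\mathsf e_{\mathbf w}(\kappa)=\mathsf e(\mathcal L_{\mathbf w},\kappa)$.

**Lemma E.1 (Repairing an approximate solution).** *Given $\varepsilon,C>0$, there is $\alpha>0$ such that the following holds for a regular design and large $n$, with probability at least $1-e^{-Cn}$. If a unit vector $\mathbf b$ has $H(\mathbf b)\le\alpha^2n$, then some nonzero vector satisfies all but at most $\varepsilon n$ of the constraints (2).*

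*Proof.* Let $\varepsilon'=\min(\varepsilon,\kappa)/4$. We claim that for small $c$, with the required probability, $\|\mathbf X\|\le C_0\sqrt n$ and

$$s_{\min}(\mathbf X_S)\ge c\sqrt n\quad\text{for every nonempty set }S\text{ of rows with }\big||S|-p\big|\ge\varepsilon'n.$$

Orient $\mathbf X_S$ as a $k\times d$ matrix with $k\ge d+\varepsilon'n$. The image of a fixed unit vector has $k$ independent coordinates with bounded densities. Its norm is thus at most $2c\sqrt n$ with probability at most $(C_1c)^k$. Take a union bound over $S$ and over a net of mesh $c/C_0$. The total is at most $2^n\max_{k,d}(C_1c)^k(3C_0/c)^d\le C_2^nc^{\varepsilon'n}$, which proves the claim.

Now take $\alpha<\min(c/2,1)$. Discard the at most $\alpha n$ rows whose constraint is violated by more than $\alpha$. By the claim, fewer than $p+\varepsilon'n$ rows have $|\mathbf x_i^\top\mathbf b|\le c/2$. Discard at most $2\varepsilon'n+1$ of these, leaving a set $S$ with $|S|\le p-\varepsilon'n$.

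By the claim again, there is $\boldsymbol\Delta$ with $\|\boldsymbol\Delta\|\le\alpha/c<1$ such that $\mathbf b+\boldsymbol\Delta$ satisfies the constraints in $S$. Every other remaining row is an inequality that $\mathbf b$ satisfies with margin $c/2$. At most $4C_0^2\alpha^2n/c^4$ rows have $|\mathbf x_i^\top\boldsymbol\Delta|>c/2$. For small $\alpha$, at most $\varepsilon n$ rows are lost in total. ∎

The next proof adapts the soft-minimum and polynomial approximation method of Montanari and Saeed (2022) to exponential moments. Let $\mathsf h$ be the binary entropy.

**Lemma E.2 (Comparison).** *Consider two regular designs with rows $(\tau,\mathbf x)$ and $(\tau',\mathbf x')$, and nonempty closed subsets $\Theta_n$ of the unit sphere. Suppose that, for each type $\tau_0$,*

$$\mathbb E[\mathbf 1\{\tau=\tau_0\}e^{i\mathbf u^\top\mathbf x}]-\mathbb E[\mathbf 1\{\tau'=\tau_0\}e^{i\mathbf u^\top\mathbf x'}]\to0$$

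*whenever $\mathbf u$ is a linear combination, with bounded coefficients, of boundedly many points of $\Theta_n$. Then for $0<\varepsilon<\min(\frac12,1-\kappa)$,*

$$\mathbb P\Big(\min_{\Theta_n}H\le\sqrt n\Big)^{1/n}\le e^{\mathsf h(\varepsilon)}\big(Q'_{n-\lfloor\varepsilon n\rfloor,p}\big)^{1/n}+o(1),$$

*where $Q'$ refers to the second design.*

*Proof.* Fix $C$ and $\eta>0$. Take $\alpha$ from Lemma E.1, and put $\vartheta=C/\alpha^2$. Let $\mathcal N_n\subset\Theta_n$ be a net of mesh $\eta/C_0$, and put

$$F=-\beta^{-1}\log\sum_{\mathbf b\in\mathcal N_n}e^{-\beta H(\mathbf b)}.$$

The net has size $e^{O(n)}$. So for a large fixed $\beta$, we always have $F\ge\min H-\eta n$. On $\{\|\mathbf X\|\le C_0\sqrt n\}$ we also have $F\le\min H+\eta n$. Define $F'$ in the same way for the second design.

Replace the rows one at a time. Given the other rows, $e^{-\vartheta F}$ is a fixed multiple of $\langle e^{-\beta d_\tau(\mathbf x^\top\mathbf b)}\rangle^{\vartheta/\beta}$. Here $\langle\cdot\rangle$ averages over $\mathbf b\in\mathcal N_n$ with weights determined by the other rows. This average lies in $[e^{-\beta},1]$, where $z^{\vartheta/\beta}$ is a uniform limit of polynomials. Its $k$th moment is an average of the quantities

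$$\mathbb E\prod_{j\le k}e^{-\beta d_\tau(\mathbf x^\top\mathbf b_j)},\qquad\mathbf b_1,\dots,\mathbf b_k\in\Theta_n.$$

By tightness and Lévy's continuity theorem, these differ by $o(1)$ between the two designs, uniformly in the $\mathbf b_j$. The conditional expectations of $\langle\cdot\rangle^{\vartheta/\beta}$ therefore differ by $o(1)$, and both are at least $e^{-\vartheta}$. Each replacement thus changes $\mathbb Ee^{-\vartheta F}$ by a factor $1+o(1)$, uniformly. Hence $\mathbb Ee^{-\vartheta F}=e^{o(n)}\mathbb Ee^{-\vartheta F'}$.

Markov's inequality and Lemma E.1 now give

$$\mathbb P(\min H\le\sqrt n)\le e^{-Cn}+e^{2\vartheta\eta n+o(n)}\Big(2e^{-Cn}+\binom n{\lfloor\varepsilon n\rfloor}Q'_{n-\lfloor\varepsilon n\rfloor,p}\Big).$$

Take $n$th roots and let $n\to\infty$. Then let $\eta\to0$, and finally $C\to\infty$. ∎

The last lemma uses a greedy decomposition in the manner of Frieze and Kannan (1999).

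**Lemma E.3 (Decoupling).** *There is a nonzero subspace $V$ of dimension $O(\log^2n)$ such that, for each type $\tau_0$,*

$$\mathbb E[\mathbf 1\{\tau=\tau_0\}e^{i(\mathbf u+\mathbf v)^\top\mathbf x}]=\mathbb E[\mathbf 1\{\tau=\tau_0\}e^{i\mathbf u^\top\mathbf x}]\,e^{-\|\mathbf v\|^2/2}+o(1),$$

*uniformly over bounded $\mathbf u,\mathbf v$ with $\mathbf v\perp V$, $\mathbf v\perp\mathbf u$ and $\|\mathbf v\|_\infty=O(n^{-1/4})$.*

*Proof.* Start from $f=\mathbf 1\{\tau=\tau_0\}$ in complex $L^2$. While $|\mathbb E[fe^{i\mathbf u^\top\mathbf x}]|>1/\log n$ for some $\|\mathbf u\|\le\log n$, subtract from $f$ its projection on $e^{-i\mathbf u^\top\mathbf x}$. Each step lowers $\mathbb E|f|^2$ by more than $1/\log^2n$, so there are at most $\log^2n$ steps.

Let $\chi$ be the characteristic function of $\mathbf x$. We obtain coefficients $|c_j|\le1$ and vectors $\|\mathbf u_j\|\le\log n$ such that

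$$\mathbb E[\mathbf 1\{\tau=\tau_0\}e^{i\mathbf u^\top\mathbf x}]=\sum_jc_j\chi(\mathbf u-\mathbf u_j)+O(1/\log n)\qquad(\|\mathbf u\|\le\log n).$$

Let $V$ be spanned by $\mathbf e_1$ and the $\mathbf u_j$ for all three types. It suffices to show that, for $\mathbf z\perp\mathbf v$ with $\|\mathbf z\|\le2\log n$,

$$\chi(\mathbf z+\mathbf v)=\chi(\mathbf z)e^{-\|\mathbf v\|^2/2}+O(n^{-1/8}\log^2n).$$

Let $S=\{j:|z_j|>n^{-1/8}\}$. Then $\|\mathbf v_S\|=O(n^{-1/8}\log n)$, so deleting $\mathbf v_S$ changes $\chi$ by at most that order. On the coordinates outside $S$, use independence and the expansion $\log\mathbb Ee^{izx_j}=-z^2/2+O(|z|^3)$. The cross term is $\langle\mathbf z_{S^c},\mathbf v_{S^c}\rangle=-\langle\mathbf z_S,\mathbf v_S\rangle$, which is within the stated error. ∎

**Proof of Theorem 2.7.**

*Step 1: $\mathsf e(\cdot,\kappa)$ is continuous on $\mathfrak L$.* Let $\mathcal L_j\to\mathcal L$. Choose $n_j\uparrow\infty$ so that $(Q^{\mathcal L_j}_{n_j,\lfloor\kappa n_j\rfloor})^{1/n_j}$ is within $1/j$ of $\mathsf e(\mathcal L_j,\kappa)$. Apply Lemma E.2 on the whole sphere. Apply it again with the two models exchanged and with $\lceil n_j/(1-\varepsilon)\rceil$ rows. This gives

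$$\limsup_j\mathsf e(\mathcal L_j,\kappa)\le e^{\mathsf h(\varepsilon)}\,\mathsf e\Big(\mathcal L,\frac\kappa{1-\varepsilon}\Big)^{1-\varepsilon},\qquad\mathsf e(\mathcal L,(1-\varepsilon)\kappa)\le e^{\mathsf h(\varepsilon)}\liminf_j\mathsf e(\mathcal L_j,\kappa)^{1-\varepsilon}.$$

Let $\varepsilon\to0$.

*Step 2: the comparison model.* For a unit vector $\mathbf w$, define

$$\Theta_{\mathbf w}=\{a\mathbf w+\mathbf v:\ a^2+\|\mathbf v\|^2=1,\ \mathbf v\perp V,\ \mathbf v\perp\mathbf w,\ \|\mathbf v\|_\infty\le n^{-1/4}\}.$$

Suppose that $\mathcal L_{\mathbf w_n}\to\mathcal L$ along a subsequence. Take $(\tau',U)\sim\mathcal L$, and let $\mathbf x'$ be $U\mathbf w_n$ plus an independent standard Gaussian vector in $\mathbf w_n^\perp$. This design is regular, and $Q'=Q^{\mathcal L}$. By Lemma E.3, the hypothesis of Lemma E.2 holds on $\Theta_{\mathbf w_n}$.

*Step 3: upper bound.* Let $\mathbf b$ be a unit solution of (2). Start from $W=V$. Add $\mathbf e_j$ to $W$ whenever the $j$th coordinate of $P_W^\perp\mathbf b$ exceeds $n^{-1/4}$ in absolute value. Each addition lowers $\|P_W^\perp\mathbf b\|^2$ by more than $n^{-1/2}$, so there are at most $\sqrt n$ additions.

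Take a $1/n$-net of the unit sphere of each possible $W$. Together these nets have $e^{o(n)}$ points, and $\mathbf b$ is within $1/n$ of $\Theta_{\mathbf w}$ for one of them. Let $\mathbf w_n$ be the net point that maximizes $\mathbb P(\min_{\Theta_{\mathbf w}}H\le\sqrt n)$. For every $C$ and large $n$,

$$Q_{n,p}\le e^{-Cn}+e^{o(n)}\,\mathbb P\Big(\min_{\Theta_{\mathbf w_n}}H\le\sqrt n\Big).$$

Any subsequence has a further subsequence along which $\mathcal L_{\mathbf w_n}\to\mathcal L$. Along it, Lemma E.2 with $\varepsilon\to0$ and Step 1 give

$$\limsup Q_{n,p}^{1/n}\le\mathsf e(\mathcal L,\kappa)=\lim\mathsf e_{\mathbf w_n}(\kappa).$$

*Step 4: lower bound.* Choose $\mathbf w_n$ within $1/n$ of the supremum in the theorem, and pass to a subsequence with $\mathcal L_{\mathbf w_n}\to\mathcal L$. Draw $n'=\lceil n/(1-\varepsilon)\rceil$ rows from the comparison model.

Let $W=V+\mathbb R\mathbf w_n$. Restricted to $\mathbb R\mathbf w_n\oplus W^\perp$, this is the model of Appendix A in dimension $p'=p-O(\log^2n)$. Its law is invariant under rotations of $W^\perp$. A uniformly rotated vector of $W^\perp$ with norm at most 1 has all its coordinates below $n^{-1/4}$ with probability tending to 1. Hence, for large $n$, the comparison model has a solution of (2) in $\Theta_{\mathbf w_n}$ with probability at least $\frac12Q^{\mathcal L}_{n',p'}$.

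Apply Lemma E.2 with the two designs exchanged. Since $n'-\lfloor\varepsilon n'\rfloor\ge n$, we get

$$\mathsf e(\mathcal L,(1-\varepsilon)\kappa)\le e^{\mathsf h(\varepsilon)}\liminf Q_{n,p}^{(1-\varepsilon)/n}.$$

Let $\varepsilon\to0$ and use Step 1. Together with Step 3, this proves the theorem. ∎
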